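\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,framed}
\usepackage[colorlinks,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Old}{\mathrm{Old}}
\newcommand{\High}{\mathrm{High}}
\newcommand{\Tight}{\mathrm{Tight}}
\newcommand{\capa}{\mathrm{cap}}
\newcommand{\proc}[1]{\textsf{#1}}
\newlist{steps}{enumerate}{2}
\setlist[steps,1]{label=\arabic*.,nosep}
\setlist[steps,2]{label=(\alph*),nosep}

\title{$(1-\eps)$-approximate fully dynamic densest subgraph\\
in nearly logarithmic worst-case time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how fast a $(1-\eps)$-approximate densest subgraph can be maintained
under edge insertions and deletions when every single update must be fast.
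Chekuri and Quanrud achieved worst-case update time
$O(\log^3 n\log\log n/\eps^6)$, and the best known bounds have remained cubic
in $\log n$, even for constant density. We give a deterministic data structure
with linear space and worst-case update time
$O(\eps^{-3}\log n\cdot\log^2(\eps^{-1}\log n))$. It reports the density in
constant time and the subgraph in constant time per vertex. A simpler variant
has amortized update time $O(\log n/\eps^4)$, improving the recent bound of
$O(\log n/\eps^5)$. The same techniques orient a dynamic graph of arboricity at
most $a$ with maximum in-degree $O(a)$ in $O(\log n\log\log n)$ worst-case time.
This is within a factor $\log\log n$ of the bound sought in a 1999 question of
Brodal and Fagerberg.
\end{abstract}

\section{Introduction}

The \emph{density} of a nonempty vertex set $S$ in an undirected multigraph
$G=(V,E)$ is $|E(S)|/|S|$, where $E(S)$ denotes the edges inside $S$. The
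\emph{densest subgraph problem} (DSG) asks for a set of maximum density, and we
write $\rho$ for this maximum. DSG can be solved by maximum flow \cite{Gol84}.
It also has an exact LP relaxation \cite{Cha00}, whose dual asks for a
fractional orientation with the smallest possible maximum in-degree. This
duality ties DSG to the low-degree orientations that underlie many data
structures for sparse graphs.

This paper concerns the \emph{fully dynamic} problem. Edges are inserted and
deleted, and at any time we may be asked for an approximation to $\rho$ or for a
set that attains it. Bhattacharya et al.\ \cite{BHNT15} maintained a
constant-factor approximation in polylogarithmic amortized time. Sawlani and
Wang \cite{SW20} reached the factor $1-\eps$, in worst-case time
$O(\log^4 n/\eps^6)$. Chekuri and Quanrud \cite{CQ22} obtained linear space,
amortized time $O(\log^2n/\eps^4)$ and worst-case time
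$O(\log^3n\log\log n/\eps^6)$; see \cite{CCH24} for the closely related
worst-case bound $O(\log^3 n\log\rho/\eps^6)$. Recently De Man, Dhulipala, Gowda
and Wang \cite{DDGW26} reduced the amortized time to $O(\log n/\eps^5)$.

\subsection{Motivation and contribution}

For fixed $\eps$, the best amortized bound is thus logarithmic, while the best
worst-case bound is, to our knowledge, cubic in $\log n$. The worst-case barrier
is present even for constant-factor orientations. Brodal and Fagerberg
\cite{BF99} oriented dynamic graphs of constant arboricity with constant
in-degree in $O(\log n)$ amortized time, and asked for a comparable worst-case
bound. The best known is $O(\log^3n)$ \cite{CR22,CCH24}; see
\cite[Question~1.1]{MNS26}. We remove two logarithms from both problems, up to
factors of $\log\log n$.

\begin{theorem}\label{thm:main}
There is a deterministic data structure for fully dynamic DSG with $O(m+n)$
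space and worst-case update time
\[
O\!\left(\frac{\log n}{\eps^3}\cdot\log^2\frac{\log n}{\eps}\right).
\]
It reports a value in $[(1-\eps)\rho,\rho]$ in $O(1)$ time, and lists a set $S$
of density at least $(1-\eps)\rho$ in $O(|S|)$ time.
\end{theorem}

We also prove the following, all deterministically.
\begin{itemize}
\item The same queries can be supported with $O(\log n/\eps^4)$
\emph{amortized} update time (Theorem~\ref{thm:amortized}). This improves the
amortized bounds of both \cite{CQ22} and \cite{DDGW26}.
\item If an additive error of $O(\log n/\eps)$ is allowed, the worst-case update
time is $O(\log n/\eps^3)$ (Theorem~\ref{thm:large}). The corresponding bound in
\cite{CQ22} is $O(\eps^{-4}\log^2n\log(\rho+\eps^{-1}\log n))$.
\item If the arboricity never exceeds a given $a$, an orientation with maximum
in-degree $O(a)$ can be maintained in $O(\log n\log\log n)$ worst-case time
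(Theorem~\ref{thm:orient}).
\end{itemize}
The natural target for fixed $\eps$ is worst-case time $O(\log n)$. We reach it
only when $\rho=\Omega(\log n)$. In general we miss it by a factor
$(\log\log n)^2$ for DSG and by a factor $\log\log n$ for orientations, and we
prove no lower bound.

\subsection{Technical overview in the context of related work}

The data structures of \cite{SW20,CQ22,CCH24} follow Kopelowitz et al.\
\cite{KKPS14} in keeping an orientation \emph{locally optimal}: no edge points
to an endpoint with much larger in-degree than the other. In \cite{CQ22,CCH24}
the tolerance is a factor $1+\alpha$ with $\alpha\approx\eps^2/\log n$. Such a
fine tolerance is meaningful only for large in-degrees, so each edge is replaced
by about $1/\alpha$ copies. Each copy starts a chain of about $1/\alpha$ flips,
and each flip inspects about $1/\alpha$ edges. These are the three logarithms.

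We keep the multiplicative tolerance, and edge labels similar to those of
\cite{CQ22}. However, we compare vertices by a \emph{level} that is stored
separately from the load and moves in multiplicative steps. Levels play the role
of the heights in push--relabel \cite{GT88} and of the pressures in
\cite{DDGW26}. Each level comes with a capacity, and capacities grow by a factor
of about $1+\alpha$ per level. Three further ideas give the worst-case bound.

First, the two sides of the approximation have different needs. To bound $\rho$
from above, \emph{every} load must be nearly within its capacity. To bound
$\rho$ from below, it is enough that the vertices above each level are nearly
full \emph{on average}. The damage done by deletions can therefore be repaired
in the background. We show that a fixed budget per update suffices, provided the
highest vertex is always repaired first.

Second, we do not route the copies of an inserted edge one at a time. We send a
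large piece of the edge on a single walk. The piece moves to a lower neighbor
when it can. Otherwise the current vertex rises by one level, and the new
capacity absorbs part of the piece. All of the piece is absorbed after
$O(1/\alpha)$ rises, and this also bounds the length of the walk.

The obstacle is that a vertex may hold only tiny shares of its edges to lower
neighbors. The piece would then have to split, and every fragment would need its
own walk. Our third idea avoids all splitting. A vertex may \emph{write off}
small shares, because the other endpoints already pay for nearly all of those
edges. We must ensure that no edge loses more than $\eps$ at either end, however
often it is traded back and forth. This is a variant of the cup game
\cite{DS87}, in which the backlog is logarithmic in the size of the game. In our
setting each vertex plays a private game with only polylogarithmically much
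water, so pieces of size about $\eps/\log\log n$ are small enough.

When the density is at least logarithmic, fractions are unnecessary, and one
global cup game replaces the private ones. Greedy de-amortization of this kind
was applied to orientations by Berglin and Brodal \cite{BB20}, and we analyze it
with a standard exponential potential (see \cite{BFK19}). As in \cite{CQ22}, we
run one data structure for small densities and one for large densities.

\subsection{Other related work}

For a given arboricity bound $a$, Berglin and Brodal \cite{BB20} maintain
in-degree $O(a+\log n)$ in $O(\log n)$ worst-case time. Random walks give
constant in-degree in $O(\log n)$ time with high probability on forests and on
$K_{2,t}$-minor-free graphs for fixed $t$, but can be slow on series-parallel
graphs \cite{MNS26}. The \emph{amortized} time for in-degree $O(a)$ has recently
dropped to $O(a\log\log n)$ \cite{HW26} and then to iterated logarithms
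\cite{MENS26}. Those results assume that $a$ is given and do not estimate the
density.

\paragraph{Organization:} Section~\ref{sec:prelim} introduces levels and the
background schedule. Section~\ref{sec:amortized} gives the amortized data
structure, and Section~\ref{sec:large} de-amortizes it for large densities.
Section~\ref{sec:small} treats small densities and proves
Theorem~\ref{thm:main}. Section~\ref{sec:orient} extends the results to
orientations.

\section{Preliminaries}\label{sec:prelim}

The multigraph $G$ is loopless, has $n\ge2$ fixed vertices and $m$ current
edges, and starts with no edges. We use the word RAM and assume
$m,1/\eps\le n^{O(1)}$. A search tree locates a deleted edge in $O(\log n)$
time. We assume that $1/\eps\ge128$ is a power of two and prove guarantees of
the form $1\pm O(\eps)$; rescaling $\eps$ gives the stated theorems. All stored
numbers are dyadic rationals with $O(\log n)$ bits. We write $z_+=\max\{z,0\}$.

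In a \emph{fractional orientation}, each edge $e=\{u,v\}$ is divided into
nonnegative \emph{shares} with $y(e,u)+y(e,v)=1$. Summing over a densest set
shows that $\rho\le\max_v\sum_e y(e,v)$. When all shares are integral, we say
that $v$ \emph{holds} the edges directed into it.

\subsection{Levels and dense level sets}

Let $H=\lceil\log_{1+\eps}n\rceil$, and let $\alpha$ be the largest power of two
that is at most $\eps/(6H)$. Thus $1/\alpha=\Theta(\log n/\eps^2)$. Given a power
of two $f_0$, let $f$ be the function that starts at $f(0)=f_0$, doubles every
$1/(2\alpha)$ steps, and is linear in between. Then
\begin{equation}\label{eq:f}
(1+\alpha)f(h)\le f(h+1)\le(1+2\alpha)f(h).
\end{equation}
Every vertex has an integer \emph{level} $x_v\ge0$, initially $0$. A vertex
\emph{rises} or \emph{descends} by one level at a time. We write $f_v=f(x_v)$,
$S_h=\{v:x_v\ge h\}$ and $\ell=\max_v x_v$. The levels are \emph{supported} if
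\[
|E(S_{h-3})|\ \ge\ f(h)\,\bigl(|S_h|-6\eps|S_{h-3}|\bigr)\qquad\text{for all }h\ge1 .
\]

A \emph{bucket list} stores items with integer keys as a sorted doubly linked
list of nonempty buckets, along with their sizes. In $O(1)$ time we can remove an
item, change its key by one, or insert an item whose position is within $O(1)$
buckets of the top. Levels will never exceed $O(\log n/\alpha)$. When the keys
are levels, we also link the first bucket of each nonempty block of $1/\alpha$
consecutive levels, so an arbitrary insertion takes $O(1/\alpha)$ time. We always
keep the vertices in a bucket list by level.

The next lemma is the usual ball-growing argument, as in \cite{SW20,CQ22}.

\begin{lemma}\label{lem:cert}
If the levels are supported and $f(\ell)\ge2f_0$, then we can list a set $S$ of
density at least $(1-8\eps)f(\ell)$ in $O(|S|)$ time.
\end{lemma}

\begin{proof}
Let $h$ be the first of $\ell,\ell-3,\ell-6,\dots$ with
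$|S_{h-3}|\le(1+\eps)|S_h|$. Since $(1+\eps)^H\ge n$, we have $h>\ell-3H$. Also
$\ell\ge1/(2\alpha)\ge3H$, so $h\ge1$. By \eqref{eq:f},
$f(h)\ge(1-6\alpha H)f(\ell)\ge(1-\eps)f(\ell)$. The density of $S=S_{h-3}$ is at
least $f(h)(\frac1{1+\eps}-6\eps)\ge(1-8\eps)f(\ell)$. Every failed test adds a
vertex to the set, so scanning the buckets from the top takes $O(|S|)$ time.
\end{proof}

\subsection{Keeping the levels supported in the background}

In each of our data structures a vertex has a \emph{support} $\gamma_v$, where
$\sum_{v\in S_h}\gamma_v\le|E(S_{h-3})|$ for all $h$. Its \emph{deficit} is
\[
\delta_v=\bigl((1-\eps)f_v-\gamma_v\bigr)_+ .
\]
Two facts follow from \eqref{eq:f} and $\alpha\le\eps/6$.
\begin{enumerate}[label=(D\arabic*),nosep]
\item If $\gamma_v\ge(1-\alpha)f(x)$ and $x_v\in\{x,x+1\}$, then $\delta_v=0$.
\item If $\delta_v\ge\eps f_v/2$ and $v$ descends without a decrease in
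$\gamma_v$, then $\delta_v$ falls by at least $0.9\,\alpha f_v$.
\end{enumerate}
Here and below, $f_v$ in a statement about a step means its value before the
step.

Each vertex also has a \emph{potential} $\psi_v\ge\delta_v$, and some vertices
of positive level are declared \emph{active}. An update consists of a
\emph{foreground} phase followed by a \emph{background} phase. We will verify
three properties.
\begin{enumerate}[label=(P\arabic*)]
\item If $h\ge1$ and no vertex of $S_h$ is active, then
$\sum_{v\in S_h}\psi_v\le4\eps\sum_{v\in S_h}f_v$.
\item In a foreground phase no vertex descends, $\psi_v=0$ just after $v$ rises,
and the increases of potentials add up to at most $2$.
\item A background phase is a sequence of operations, each applied to an active
vertex $v$ of maximum level. An operation is a transfer, a descent, or both in
this order.
\begin{itemize}[nosep]
\item A \emph{transfer} with \emph{credit} $\kappa\ge0$ changes no level. It
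increases potentials only at vertices higher than $v$, by a total
$\sigma\le\eps f_v$, and it decreases $\psi_v$ by at least $\sigma+\kappa$.
\item A \emph{descent} of $v$ decreases $\psi_v$ by at least $\alpha f_v/2$ and
increases no other potential. Its credit is $\alpha f_v/4$.
\end{itemize}
The phase stops only when no vertex is active or the credits add up to at least
$2$.
\end{enumerate}

\begin{lemma}\label{lem:schedule}
Under \textup{(P1)--(P3)}, the levels are supported after every update.
\end{lemma}

\begin{proof}
Fix $h\ge1$ and let
\[
\Psi=\sum_{v\in S_h}\bigl(\psi_v-4\eps(f_v-f(h))\bigr).
\]
A foreground phase increases $\Psi$ by at most $2$. An operation outside $S_h$
increases it by at most $\eps f(h)$. An operation in $S_h$ decreases it by at
least the credit. This is clear for a transfer. A descent within $S_h$ changes
$\Psi$ by at most $-\alpha f_v/2+8\eps\alpha f_v\le-\alpha f_v/4$. A descent from
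level $h$ removes the term $\psi_v$, which is at least $\alpha f_v/2$.

We claim that $\Psi\le5\eps f(h)|S_{h-1}|$ after every update. Among the moments
between phases and operations, let $t_0$ be the last one at which no vertex of
$S_h$ was active. Let $U$ be the set $S_h$ at that moment. By (P1),
$\Psi\le4\eps f(h)|U|$ at time $t_0$, so we are done if $t_0$ is the present.
Otherwise, the event that follows $t_0$ may be an operation outside $S_h$, but
all later operations are in $S_h$. This has two consequences. First, no vertex of
$U$ falls below level $h-1$, so $U\subseteq S_{h-1}$ now. Second, every
foreground phase after $t_0$ is followed by operations in $S_h$ of total credit
at least $2$, which cancel it. Hence $\Psi\le4\eps f(h)|U|+\eps f(h)$. Since
$S_h$ is now nonempty, the claim follows.

Finally, $\gamma_v\ge(1-\eps)f_v-\psi_v$, and $f_v\ge f(h)$ on $S_h$. Therefore
\[
|E(S_{h-3})|\ge\sum_{v\in S_h}\bigl((1-\eps)f_v-4\eps(f_v-f(h))\bigr)-\Psi
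\ge(1-\eps)f(h)|S_h|-5\eps f(h)|S_{h-1}|,
\]
which is at least $f(h)(|S_h|-6\eps|S_{h-3}|)$.
\end{proof}

\section{Data structure with amortized update time}\label{sec:amortized}

\begin{theorem}\label{thm:amortized}
The queries of Theorem~\ref{thm:main} can be supported deterministically with
$O(m+n)$ space and $O(\log n/\eps^4)$ amortized update time.
\end{theorem}

\subsection{High-level overview}

We maintain an integral orientation. Let $d_v$ be the number of edges that $v$
holds. Each edge $e$ has an integer \emph{stamp} $s(e)$, a recent level of its
holder, subject to the following invariant:
\begin{equation}\label{eq:stamp}
\text{if $v$ holds $e=\{u,v\}$, then } |s(e)-x_v|\le1\text{ and }s(e)\le x_u+2 .
\end{equation}
In particular $x_u\ge x_v-3$, so we may take $\gamma_v=d_v$.

Let $\Old(v)$ and $\High(v)$ be the edges held by $v$ with stamps $x_v-1$ and
$x_v+1$ respectively. Among the edges at $v$ that are held by the other endpoint,
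let $\Tight(v)$ be those with stamp $x_v+2$, and let $o_v$ count those with stamp
at least $x_v+1$. Thus $\Old(v)$ prevents $v$ from rising, while $\High(v)$ and
$\Tight(v)$ prevent it from descending. With $\beta=\eps\alpha/8$, define the
\emph{excess} and the potential by
\[
\xi_v=d_v+\tfrac{\alpha}{4}|\Old(v)|-f_v,\qquad
\psi_v=\delta_v+\beta\bigl(|\High(v)|+|\Tight(v)|\bigr).
\]
A vertex is active if $x_v\ge1$, $\delta_v\ge\eps f_v$ and $o_v\le f_v/\eps$. The
last condition exempts vertices whose descent would create too much work. Such
vertices are rare in every level set. Figure~\ref{fig:amortized} gives the
procedures.

\begin{figure}[t]
\begin{framed}\small
\noindent\proc{insert}$(e)$: Give $e$ to an endpoint $v$ of minimum level and set
$s(e)=x_v$. While $\xi_v>2$, set $v\gets\proc{up}(v)$.

\smallskip\noindent\proc{delete}$(e)$: Remove $e$.

\smallskip\noindent\proc{background}: While some vertex is active, call
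\proc{down} on an active vertex of maximum level.

\smallskip\noindent\proc{up}$(v)$:
\begin{steps}
\item If $\Old(v)$ is empty, then $v$ rises; return $v$. Otherwise choose
$e=\{u,v\}\in\Old(v)$.
\item If $x_u\ge x_v-1$, set $s(e)=x_v$ and return $v$.
\item Otherwise give $e$ to $u$, set $s(e)=x_u$ and return $u$.
\end{steps}

\smallskip\noindent\proc{down}$(v)$:
\begin{steps}
\item If there is an edge $e\in\High(v)$, set $s(e)=x_v$.
\item Otherwise, if there is an edge $e\in\Tight(v)$, give $e$ to $v$ and set
$s(e)=x_v$.
\item Otherwise $v$ descends.
\end{steps}
\end{framed}
\vspace{-1em}
\caption{The amortized data structure.}\label{fig:amortized}
\end{figure}

\subsection{Maintaining supported levels}

Every case of the procedures preserves \eqref{eq:stamp}. The next two lemmas are
used again in Section~\ref{sec:large}. They assume that $f_0\ge1/\eps$, that
\proc{up} is applied only when $\xi_v>2$, and that \proc{down} is applied only to
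active vertices. They hold for as long as $d_v\le2f_v$ for all $v$.

\begin{lemma}\label{lem:excess}
A call to $\proc{up}(v)$ decreases $\xi_v$ by at least $\alpha/4$. If it returns
$u\ne v$, it also moves one unit of excess from $v$ to $u$. Deletions and calls
to \proc{down} do not increase $(\xi_z)_+$ for any vertex $z$.
\end{lemma}

\begin{proof}
Steps 2 and 3 of \proc{up} remove an edge from $\Old(v)$ and add none to
$\Old(u)$. A rise increases $f_v$ by at least $\alpha f_v$, and increases
$\frac\alpha4|\Old(v)|$ by at most $\alpha f_v/2$. An active vertex has
$d_v\le(1-2\eps)f_v$ and $\eps f_v\ge1$, so its excess is still negative after
\proc{down}. A vertex that loses an edge only loses excess.
\end{proof}

\begin{lemma}\label{lem:props}
Properties \textup{(P1)--(P3)} hold, and every call to \proc{down} has credit at
least $\beta$.
\end{lemma}

\begin{proof}
(P1). An inactive vertex of positive level has $\delta_v\le\eps f_v+\eps o_v$.
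The edges counted by $o_v$ include $\Tight(v)$, and by \eqref{eq:stamp} their
holders have level at least $x_v$. So, summing over $S_h$, we have
$\sum o_v\le\sum d_v\le2\sum f_v$. Hence
$\sum\psi_v\le(3\eps+4\beta)\sum f_v\le4\eps\sum f_v$.

(P2). Neither an insertion nor \proc{up} adds an edge to a set $\High$ or
$\Tight$, and both sets of $v$ are empty just after $v$ rises. Since $\xi_v>2$
before $\proc{up}(v)$, we have $d_v\ge(1-\alpha)f_v$ after it, so $\delta_v=0$ by
(D1). A deletion increases one deficit by at most $1$.

(P3). Step 1 of \proc{down} shrinks $\High(v)$ and increases no potential. Step 2
shrinks $\Tight(v)$ and decreases $\delta_v$ by $1$. It increases only the
deficit of the former holder, by at most $1\le\eps f_v$, and that vertex has
level at least $x_v+1$. So both steps are transfers with credit $\beta$. In Step
3, $\delta_v$ falls by at least $0.9\,\alpha f_v$ by (D2). The sets $\High(v)$
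and $\Tight(v)$ gain at most $d_v+o_v\le2f_v/\eps$ edges, which adds at most
$\alpha f_v/4$. So $\psi_v$ falls by at least $\alpha f_v/2$.
\end{proof}

\subsection{Running time analysis}\label{sec:impl}

Each vertex keeps the edges it holds in three lists by stamp, and its other edges
in a bucket list by stamp. The keys of that bucket list are at most $x_v+2$. A
call to \proc{up} or \proc{down} either changes a level, or changes a stamp by
one, or reverses an edge whose endpoints are at most three levels apart. In the
last case the edge is inserted near the top of a bucket list. So each call takes
$O(1)$ time.

The active vertices are kept in a bucket list by level. A call to \proc{down}
inserts vertices only within three levels of the top of this list. A call to
\proc{up} can activate only the vertex that it returns. That vertex then has
negative excess, so the sequence of calls ends. Thus an update needs only $O(1)$
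arbitrary insertions into bucket lists, at a cost of $O(1/\alpha)$. A vertex
rises only when $d_v\ge f_v/2$, so the levels are $O(\log n/\alpha)$, as promised.

\begin{proof}[Proof of Theorem~\ref{thm:amortized}]
Take $f_0=4/\eps$. By Lemma~\ref{lem:excess} and induction, every excess is at
most $2$, except that the current vertex of an insertion may have excess up to
$3$. So $d_v\le(1+\eps)f_v$ at all times, and the maximum density is at most
$(1+\eps)f(\ell)$.

The sum $\sum_v(\xi_v)_+$ grows by at most $1$ per update and falls by at least
$\alpha/4$ per call to \proc{up}. The sum $\sum_{v\in S_1}\psi_v$ grows by at
most $2$ per update and falls by at least $\beta$ per call to \proc{down}. Both
sums start at zero, so the amortized update time is
$O(1/\beta)=O(\log n/\eps^3)$.

We run this data structure on the graph that has $b=8f_0=O(1/\eps)$ copies of
each edge of $G$. If $G$ has an edge, then $\rho\ge1/2$, and so
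$f(\ell)\ge b\rho/(1+\eps)\ge2f_0$. Lemmas~\ref{lem:cert} and~\ref{lem:schedule}
give a set whose density in $G$ is at least $(1-8\eps)f(\ell)/b$, and we report
this value. Copies of an edge with the same holder and stamp share one record
with a counter. There are at most six records per edge, so the space is linear.
\end{proof}

\section{Worst-case updates for large density}\label{sec:large}

\begin{theorem}\label{thm:large}
For a suitable $f_0=\Theta(\log n/\eps)$, one can deterministically maintain
supported levels and an orientation with $d_v\le(1+\eps)f_v$ for all $v$, using
$O(m+n)$ space and $O(\log n/\eps^3)$ worst-case time per update.
\end{theorem}

Consequently $\rho\le(1+\eps)f(\ell)$. By Lemma~\ref{lem:cert}, either
$f(\ell)<2f_0$ or we can list a set of density at least $(1-8\eps)f(\ell)$. In
both cases the maximum in-degree is at most $(1+O(\eps))\rho+O(\log n/\eps)$.

\subsection{High-level overview}

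We make two changes to Figure~\ref{fig:amortized}. The background phase now stops
after $2/\beta$ calls to \proc{down}, which (P3) permits. In \proc{insert}, the
loop is replaced by twelve calls to the following procedure.

\begin{framed}\small
\noindent\proc{relieve}:
\begin{steps}
\item Let $v$ maximize $\lceil\xi_v\rceil$, and let $M$ be this maximum. If
$M\le4$, return.
\item While $\xi_v>M-3$, for at most $512/\alpha$ iterations, set
$v\gets\proc{up}(v)$.
\end{steps}
\end{framed}

\noindent
The procedure carries one unit of excess away from a fullest vertex. Either it
finds a noticeably emptier vertex, or it makes a little progress at very many
nearly fullest vertices.

\subsection{Bounding the excess}

Let $f_0$ be the least power of two that is at least $(\log_2n+7)/\eps$.

\begin{lemma}\label{lem:cup}
At all times $\xi_v\le\log_2n+7$, and hence $d_v\le(1+\eps)f_v$, for all $v$.
\end{lemma}

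\begin{proof}
Let $\Phi=\sum_v2^{(\xi_v)_+}$. We show by induction that $\Phi\le16n$ after
every update. By Lemma~\ref{lem:excess}, only insertions need attention.

Consider a call to \proc{relieve} with $M\ge5$. Imagine that it first lifts one
unit of excess off the starting vertex, then runs the loop, and finally drops the
unit on the last vertex. By Lemma~\ref{lem:excess}, no excess increases before
the drop. Let $D$ be the decrease of $\Phi$ before the drop, and let $I$ be the
increase caused by the drop. The lift alone gives $D\ge2^{M-2}$. If the loop ends
with $\xi_v\le M-3$, then $I\le2^{M-4}$. Otherwise $I\le2^M$, and the loop ran
$512/\alpha$ times. Each iteration reduced an excess larger than $M-4$ by at
least $\alpha/4$, and so reduced $\Phi$ by at least
$2^{M-4}(1-2^{-\alpha/4})\ge\alpha2^{M-7}$. Thus $D\ge2^{M+2}$. In both cases
$I\le D/4$, and the call decreases $\Phi$ by at least $3D/4$.

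Suppose that the new edge is given to $z$, and let $Z=\max\{\xi_z,1\}$ just
afterwards. The insertion increases $\Phi$ by at most $2^{Z-1}$. If some call
finds $M\le4$, then $\Phi\le16n$ and we are done. If all twelve calls have
$M\ge Z-2$, their values of $D$ add up to at least $12\cdot2^{Z-4}=\frac34 2^Z$.
Otherwise the term of $z$ has dropped from $2^Z$ to below $2^{Z-2}$, so the
values of $D$ again add up to at least $\frac342^Z$. The calls therefore decrease
$\Phi$ by at least $\frac9{16}2^Z>2^{Z-1}$, which completes the induction.

Every call starts with $\Phi\le32n$, so $M\le\log_2n+6$. During the call no
excess is larger than $M+1$. In particular the assumption $d_v\le2f_v$ of
Lemma~\ref{lem:excess} never fails.
\end{proof}

\subsection{Update times}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
The procedure \proc{relieve} calls \proc{up} only when $\xi_v>2$. So
Lemmas~\ref{lem:props} and~\ref{lem:schedule} show that the levels are supported,
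and Lemma~\ref{lem:cup} bounds the in-degrees. We keep the vertices of positive
excess in an array of $O(\log n)$ lists indexed by $\lceil\xi_v\rceil$, and find
$M$ by scanning the array. An update makes $O(1/\alpha)$ calls to \proc{up} and
$O(1/\beta)$ calls to \proc{down}, which are implemented as in
Section~\ref{sec:impl}.
\end{proof}

\section{Worst-case updates for small density}\label{sec:small}

Applying Theorem~\ref{thm:large} to $\Theta(\log n/\eps)$ copies of each edge
would give a multiplicative approximation in time $O(\log^2n/\eps^4)$. The next
theorem avoids the copies.

\begin{theorem}\label{thm:small}
Let $1/8\le f_0<T\le n^{O(1)}$ be powers of two, let $L$ be the level with
$f(L)=T$, and let $\Lambda=\log((T+2)\eps^{-1}\log n)$. One can deterministically
maintain supported levels in $\{0,\dots,L\}$ and an orientation, using $O(m+n)$
space and $O((\Lambda L+\Lambda^2T)/\eps)$ worst-case time per update, so that
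the following holds. Whenever $\ell<L$, we have $\rho\le(1+4\eps)f(\ell)$, and
every in-degree is at most $20f(\ell)$.
\end{theorem}

We first deduce the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f_0'$ be the base value in Theorem~\ref{thm:large}. We run that data
structure together with the one of Theorem~\ref{thm:small}, with $f_0=1/8$ and
$T=8f_0'$. Then $\Lambda=O(\log(\eps^{-1}\log n))$ and $L=O(\Lambda/\alpha)$, so
the update time is $O(\Lambda^2\log n/\eps^3)$.

Suppose that $G$ has an edge, so $\rho\ge1/2$. If the small-density structure has
$\ell<L$, then $f(\ell)\ge\rho/(1+4\eps)\ge2f_0$, and we use it. If it has
$\ell=L$, then $\rho\ge(1-8\eps)T\ge4f_0'$ by Lemma~\ref{lem:cert}. In that case
the large-density structure has $f(\ell)\ge\rho/(1+\eps)\ge2f_0'$, and we use it
instead. Either way, Lemma~\ref{lem:cert} lists a set of density at least
$(1-8\eps)f(\ell)\ge(1-12\eps)\rho$, and we report $(1-8\eps)f(\ell)$.
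\end{proof}

The rest of this section proves Theorem~\ref{thm:small}.

\subsection{High-level overview}

Let $g(j)=(T+2)j$ and $N^*=g(L)+1$. Let $C\ge32$ be the least power of two with
$2^C\ge N^*C/\eps$, so $C=O(\Lambda)$. The size of a piece is $w=\eps/C$. Put
\[
b_i=N^*2^{-i}+2w\quad(i\ge0),\qquad\text{so that}\qquad
b_i=b_{i-1}/2+w\quad\text{and}\quad b_C\le3w .
\]

\paragraph{Shares.} We maintain a fractional orientation $y$. An edge
$e=\{u,v\}$ is \emph{low} for $v$ if $x_u\le x_v-2$, and \emph{far} for $v$ if
$x_u\le x_v-3$. Let $A_v(j)$ be the total share of $v$ on edges whose other
endpoint has level at most $j-2$. Then $A_v=A_v(x_v)$ and $F_v=A_v(x_v-1)$ are
the total shares of $v$ on low edges and on far edges. The \emph{class} of $e$ at
$v$ is $\lceil y(e,v)/w\rceil$, and $e$ is \emph{big} at $v$ if this class is at
least $C+4$.

Each edge has an \emph{owner}, an endpoint with share at least $1/2$. The owner
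changes only when its share falls below $1/2$. The orientation in
Theorem~\ref{thm:small} directs each edge into its owner.

\paragraph{Write-offs.} Each vertex stores a \emph{write-off} $N_v$, initially
$0$. During an insertion, one vertex also has a \emph{pending} amount $p_v\le1$;
otherwise $p_v=0$. With $Y_v=\sum_ey(e,v)$, the \emph{load} and the support of
$v$ are
\[
d_v=Y_v-N_v-p_v,\qquad\gamma_v=Y_v-F_v .
\]
The edges that contribute to $\gamma_v$ lie inside $S_{x_v-2}$, so $\gamma_v$ is
a valid support. Let
\[
c_v(i)=\sum_e\min\{y(e,v),\,iw\}
\]
be the amount that $v$ would save by ignoring the first $iw$ of every share. This
is a nondecreasing concave function of $i$. The write-off is harmless as long as
it hardly exceeds $c_v(C)$. One may picture the shares as cups, and $N_v$ as the
volume below a common water line. A vertex empties only cups that reach the line,
and it rises when no low cup sticks out.

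\paragraph{Capacities.} When $v$ rises, it puts the edges it owns into a list
$Q_v$, to be checked before its next rise. An edge leaves $Q_v$ automatically if
$v$ stops owning it. The capacity of $v$ is
\[
\capa_v=f_v-\tfrac{\alpha}{64}|Q_v|\quad\text{if }x_v<L,\qquad
\capa_v=\infty\quad\text{if }x_v=L .
\]
Finally, $v$ is active if $x_v\ge1$ and $\delta_v\ge\eps f_v$, and its potential
is $\psi_v=(2-\frac{x_v}{8L})\,\delta_v$. Figure~\ref{fig:small} gives the
procedures.

\begin{figure}[t]
\begin{framed}\small
\noindent\proc{insert}$(e)$: Let $v$ be an endpoint of minimum level. Set
$y(e,v)=1$ and $p_v=1$. Repeat $1/w$ times: decrease $p_v$ by $w$ and call
$\proc{walk}(v)$.

\smallskip\noindent\proc{delete}$(e)$: For each endpoint $v$, call
$\proc{take}(e,v,y(e,v))$. Remove $e$.

\smallskip\noindent\proc{background}: Call \proc{lower} on an active vertex $v$
of maximum level, and repeat until no vertex is active or the values $f_v$ of
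these calls add up to at least $32L/\eps$.

\smallskip\noindent\proc{walk}$(v)$: While $t:=d_v-\capa_v$ is positive, do one
of the following.
\begin{steps}
\item If $Q_v$ is nonempty, choose $e\in Q_v$. If $e$ is low for $v$, push along
$e$. Otherwise remove $e$ from $Q_v$.
\item If $Q_v$ is empty, let $e$ be a big low edge of $v$ if there is one, and
otherwise a low edge of maximum class. Let $k$ be its class, or $0$ if there is
no low edge.
\begin{steps}
\item If $k\ge2$ and $c_v(k)>N_v$, or if $k=1$ and $A_v>N_v$, push along $e$.
\item Otherwise $v$ rises, and $Q_v$ becomes the list of edges that $v$ owns.
\end{steps}
\end{steps}
To \emph{push} along $e=\{u,v\}$: let $r=\min\{t,y(e,v)\}$, move $r$ from
$y(e,v)$ to $y(e,u)$, add $t-r$ to $N_v$, and set $v\gets u$.

\smallskip\noindent\proc{take}$(e,u,r)$: Decrease $y(e,u)$ by $r$. Then set
$N_u\gets\max\{N_u-r,\,F_u\}$.

\smallskip\noindent\proc{lower}$(v)$:
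\begin{steps}
\item For the edges $e=\{u,v\}$ with $x_u>x_v$ and $y(e,u)>0$ in turn, move share
from $u$ to $v$ using \proc{take}, until a total of $\eps f_v/2$ has been moved
or no such edge remains.
\item If no such edge remains, set $N_v\gets F_v$ and $Q_v\gets\emptyset$, and
let $v$ descend.
\end{steps}
\end{framed}
\vspace{-1em}
\caption{The data structure for small density.}\label{fig:small}
\end{figure}

\subsection{Maintaining small write-offs}

We maintain the following invariants for every vertex $v$.
\begin{enumerate}[label=(I\arabic*)]
\item $F_v\le N_v\le g(x_v)+w$, and $A_v(j)\le g(j)$ for $0\le j\le x_v$.
\item $N_v-c_v(i)\le b_i$ for all $i\ge0$.
\item $\sum_{e\text{ far for }v}(y(e,v)-iw)_+\le b_i$ for all $i\ge0$.
\item $Q_v$ contains every low edge that $v$ owns, and $|Q_v|\le20f_v$.
\item $d_v\le\capa_v$, except that the current vertex of a walk may exceed its
capacity by at most $w$.
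\end{enumerate}
Note that (I1) gives $d_v\le\gamma_v$ and $N_v\le N^*\le b_0$, and that (I4)
gives $\capa_v\ge(1-\alpha)f_v$.

\begin{lemma}\label{lem:conseq}
The invariants imply the following.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $\sum_e(y(e,v)-\eps)_+\le d_v+p_v+3w$.
\item If $d_v\le f_v+w$, then $v$ owns at most $20f_v$ edges.
\item Every edge that $v$ owns is big at $v$, and no far edge of $v$ is big at
$v$.
\item If $v$ has a big edge of class $k$, then $c_v(k)>N_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sum in (a) equals $Y_v-c_v(C)=d_v+p_v+N_v-c_v(C)$, so (I2) gives (a). An
owned edge contributes at least $1/2-\eps$ to this sum, and $f_v\ge1/8$, which
gives (b). An edge is big exactly when its share exceeds $\eps+3w$, so (c)
follows from (I3) with $i=C$. For (d), the big edge alone contributes more than
$3w$ to $c_v(k)-c_v(C)$, while $N_v-c_v(C)\le3w$.
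\end{proof}

\begin{lemma}\label{lem:inv}
The procedures of Figure~\ref{fig:small} preserve \textup{(I1)--(I5)}.
\end{lemma}

\begin{proof}
We start with two observations. A share of $v$ increases only on an edge whose
other endpoint is at least as high as $v$. Also, a vertex descends only when its
higher neighbors have no share on their edges to it. So while $x_v$ is fixed, no
share of $v$ on a low edge grows, no edge on which $v$ has a positive share
becomes low or far for $v$, and no $A_v(j)$ with $j\le x_v$ grows. Hence
receiving share, and level changes of neighbors, do not harm (I1)--(I4) at $v$.
Nor does removing an edge that is not low from $Q_v$. Four events remain. We drop
the subscript $v$ from $N,A,F$ and $c$.

\emph{A push along an edge of class $k\ge2$.} We have $c(k)>N$, either by the
test in Step 2(a) or by Lemma~\ref{lem:conseq}(c,d). The share exceeds $w\ge t$,
so $r=t$ and $N$ is unchanged. Only (I2) needs proof. The push leaves $c(i)$
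unchanged for $i\le k-2$, and decreases it by at most $w$ otherwise. For $i\ge k$
we had $N-c(i)<0$, so now $N-c(i)\le w$. For $i=k-1$, concavity shows that before
the push
\[
N-c(k-1)<c(k)-c(k-1)\le c(k-1)-c(k-2)=\bigl(N-c(k-2)\bigr)-\bigl(N-c(k-1)\bigr).
\]
Thus $N-c(k-1)\le b_{k-2}/2$ before the push, and
$N-c(k-1)\le b_{k-2}/2+w=b_{k-1}$ after it.

\emph{A push along an edge of class $1$.} All low shares are at most $w$, so
$c(1)\ge A>N$ before the push. The push increases $N-c(i)$ by at most $t\le w$,
which gives (I2) for $i\ge1$. The new write-off is at most $A+w\le g(x_v)+w$.
This gives (I1), and also (I2) for $i=0$.

In both kinds of push, $d_v$ falls by exactly $t$ and the receiver gains at most
$t$, so (I5) is preserved.

\emph{A rise from level $x$.} The low edges become the far edges, so we need
$A\le N$ and (I3) for the low edges. The test in Step 2(a) failed, so by
Lemma~\ref{lem:conseq}(d) no low edge is big, and $k$ is the maximum class of a
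low edge. If $k\le1$, then $A\le N\le b_0$, and the sums in (I3) vanish for
$i\ge1$. If $k\ge2$, then $A\le c(k)\le N$. The sums in (I3) vanish for $i\ge k$,
and for $i<k$,
\[
\sum_{e\text{ low}}(y(e,v)-iw)_+\le c(k)-c(i)\le N-c(i)\le b_i .
\]
For the new index in (I1), we have
\[
A_v(x+1)\le Y_v=d_v+N+p_v\le(T+w)+(g(x)+w)+1\le g(x+1).
\]
Lemma~\ref{lem:conseq}(b) gives (I4). The capacity was $f(x)$, and it becomes at
least $(1+\alpha-\frac{20}{64}\alpha)f(x)\ge(1+\alpha/2)f(x)$, so (I5) holds.

\emph{A call to $\proc{take}(e,v,r)$.} The write-off does not increase, stays at
least $F$, and falls by at most $r$. So (I1) holds and $d_v$ does not increase.
If the new write-off is $N-r$, then (I2) holds because each $c(i)$ falls by at
most $r$. Otherwise the new write-off is $F$, and (I2) follows from (I3):
\begin{equation}\label{eq:far}
F-c(i)\le\sum_{e\text{ far}}(y(e,v)-iw)_+\le b_i .
\end{equation}

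It remains to check the vertex $v$ on which \proc{lower} is called, at level $x$.
It starts with $\gamma_v\le(1-2\eps)f(x)$, so $d_v\le\gamma_v\le(1-\eps)f(x)$
throughout Step 1. This is within its capacity. If it descends, its write-off
becomes $A_v(x-1)\le g(x-1)$, and its set of far edges shrinks. This gives (I1)
and (I3), and \eqref{eq:far} gives (I2). Its new low edges are its old far edges,
which it does not own, so (I4) holds. Its new load is the old support, which is
at most $(1-\eps)f(x)\le f(x-1)$, so (I5) holds.
\end{proof}

\begin{lemma}\label{lem:smallcorrect}
After every update the levels are supported. If $\ell<L$, then
$\rho\le(1+4\eps)f(\ell)$ and every vertex owns at most $20f(\ell)$ edges.
\end{lemma}

\begin{proof}
Suppose that $\ell<L$. Every edge satisfies
$(y(e,u)-\eps)_++(y(e,v)-\eps)_+\ge1-2\eps$. Summing Lemma~\ref{lem:conseq}(a)
over a densest set gives $(1-2\eps)\rho\le f(\ell)+3w\le(1+\eps)f(\ell)$. The
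bound on owned edges is Lemma~\ref{lem:conseq}(b).

For the first statement we verify the hypotheses of Lemma~\ref{lem:schedule}.
Property (P1) holds because $\psi_v\le2\delta_v$. After any step of a walk at
$v$, the load $d_v$ is at least the capacity before the step. So $\delta_v=0$ by
(D1) and $\gamma_v\ge d_v$. The supports of other vertices do not decrease. A
deletion removes a total share of $1$. This proves (P2).

Suppose that Step 1 of $\proc{lower}(v)$ moves a total of $r\le\eps f_v/2$. It
decreases $\delta_v$ by $r$, and increases the deficits of higher vertices by a
total of at most $r$. Their weights in $\psi$ are smaller by at least $1/(8L)$,
so this is a transfer with credit $r/(8L)$. If $v$ then descends, it still has
$\delta_v\ge\eps f_v/2$, and no support decreases. By (D2), $\delta_v$ falls by
at least $0.9\,\alpha f_v$. Its weight grows by $1/(8L)\le\alpha/4$, since
$L\ge1/(2\alpha)$, and $\delta_v\le f_v$. So $\psi_v$ falls by at least
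$\alpha f_v/2$. Every call either moves $r=\eps f_v/2$ or descends, and so earns
credit at least $\eps f_v/(16L)$. The budget $32L/\eps$ therefore yields total
credit at least $2$, which proves (P3).
\end{proof}

\subsection{Running time analysis}

\begin{lemma}\label{lem:impl}
With $O(m+n)$ space, a push or a removal from $Q_v$ takes $O(1)$ time, and a rise
of $v$ or a call to $\proc{lower}(v)$ takes $O(Cf_v)$ time. There is an overhead
of $O(C)$ per walk and $O(L+C)$ per update.
\end{lemma}

\begin{proof}
In the following lists, all big edges count as having class $C+4$. Each vertex
$v$ stores $Y_v$, the edges it owns, and three bucket lists.
\begin{enumerate}[label=(\roman*)]
\item The edges that $v$ does not own, keyed by the level of the owner. These
keys are at most $x_v+2$ by Lemma~\ref{lem:conseq}(c). Each bucket is itself a
bucket list by class, whose buckets we call \emph{cells}. A cell stores the total
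share of $v$ on its edges.
\item The cells that contain low edges, keyed by class. We also store the total
share in low cells and in far cells. The second total is $F_v$. When $Q_v$ is
empty, $v$ owns no low edge. Then the first total is $A_v$, and the top of this
list gives the edge for Step 2.
\item All edges at $v$, keyed by class, with the total share of each bucket.
\end{enumerate}

We must also perform the test $c_v(k)>N_v$. Let $k^*$ be the largest key in
(iii), and let $j$ be the least $i\ge1$ such that $c_v(i)>N_v$ or $i\ge k^*$. A
walk at $v$ has $Y_v>N_v$. By this and Lemma~\ref{lem:conseq}(d), the test for
$1\le k\le k^*$ is equivalent to $k\ge j$. We store $j$, its position in (iii),
the total share of the edges with key at most $j$, and the number of other edges.
These give $c_v(i)$ in $O(1)$ time for $i\le C+3$ near $j$. A push changes $k^*$
by at most one and each $N_v-c_v(i)$ by at most $w$, at both endpoints. Since
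$c_v(i)-c_v(i-1)\ge w$ for $i<k^*$, it changes $j$ by at most one.

A push changes the class of one edge by at most one at each endpoint. If the
owner changes, the edge is big at both ends and the levels differ by two, so it
is inserted near the top of each list. Hence a push takes $O(1)$ time.

Any other change to a share, and any change by one in the level of an owner, is
handled in $O(C)$ time per edge by scanning lists of classes. When $v$ changes
level, $O(C)$ cells enter or leave (ii), which takes $O(C)$ time. Then $v$ moves
the edges it owns within the lists of its neighbors. There are $O(f_v)$ of these
edges by Lemma~\ref{lem:conseq}(b). In \proc{lower}, the relevant edges that $v$
owns are found by a scan. The others lie in the buckets $x_v+1$ and $x_v+2$ of
(i), and each of them except the last supplies share at least $1/2$. So $O(f_v)$
edges are touched.

The active vertices are grouped by level in a search tree, at a cost of
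$O(\log L)=O(C)$ per change. A push can change the status only of the last vertex
of a walk. A new edge is placed in (i) by a scan in $O(L+C)$ time. All the lists
store only nonempty buckets, so the space is linear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Correctness is Lemma~\ref{lem:smallcorrect}. Consider one walk. The amount $t$
starts at no more than $w$ and never increases. A removal from $Q_v$ in Step 1
raises the capacity by $\alpha/64$, and a rise raises it by at least
$\alpha f_v/2$. Each of these steps therefore decreases $t$ by that amount or
ends the walk. So there are $O(1+w/\alpha)$ removals, and the values $f_v$ at the
rises add up to $O(T+w/\alpha)$. Since $f_v\ge1/8$, the same bound holds for the
number of rises. A push lowers the level of the current vertex, and a rise raises
it by one. So there are at most $L$ more pushes than rises.

By Lemma~\ref{lem:impl}, a walk takes $O(L+CT+Cw/\alpha)$ time. An insertion
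makes $1/w=C/\eps$ walks and $1/\alpha\le2L$, so it takes $O((CL+C^2T)/\eps)$
time. The background phase takes $O(C(L/\eps+T))$ time.
\end{proof}

\section{Extending to orientations}\label{sec:orient}

Theorem~\ref{thm:main} switches between two data structures, so it does not
maintain a single explicit orientation. Given a bound on the arboricity, one data
structure is enough, and one factor of $\log\log n$ disappears.

\begin{theorem}\label{thm:orient}
Suppose that the arboricity of $G$ never exceeds a given integer $a\ge1$. Then an
explicit orientation with maximum in-degree $O(a)$ can be maintained
deterministically in $O(\log n\log\log n)$ worst-case time per update.
\end{theorem}

\begin{proof}
Fix $\eps=1/128$, and note that $\rho\le a$. Suppose first that
$a\le\log n/\log\log n$. Apply Theorem~\ref{thm:small} with $f_0\in[a,2a)$ and
$T=2f_0$. We have $\ell<L$ after every update, since otherwise
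Lemma~\ref{lem:cert} would give $\rho\ge(1-8\eps)T>a$. So the in-degrees are at
most $20T=O(a)$. Here $L=O(\log n)$ and $\Lambda=O(\log\log n)$, so the update
time is $O(\Lambda L+\Lambda^2a)=O(\log n\log\log n)$.

For larger $a$, apply Theorem~\ref{thm:large} to
$b=\lceil(\log n)/a\rceil=O(\log\log n)$ copies of each edge. Every vertex holds
$O(ab+\log n)=O(ab)$ copies. Direct each edge into an endpoint that holds at
least half of its copies. The in-degrees are $O(a)$ and the update time is
$O(b\log n)$.
\end{proof}

The remaining factor $\log\log n$ is the number of pieces into which an inserted
edge is cut. The second such factor in Theorem~\ref{thm:main} is the number of
doublings of the capacity through which a walk may pass. We do not know whether
either is necessary.

\end{document}
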